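\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks,linkcolor=cyan,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\K}{\mathcal{K}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{A short proof of the convergence of the price of anarchy\\ in atomic congestion games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, M\"ohring, Ren and Xu proved that the price of anarchy (PoA) of mixed Nash equilibria in an atomic congestion game with arbitrary polynomial cost functions tends to $1$ when the total demand $T$ grows and the individual demands stay bounded. We give a short, self-contained proof. It multiplies the equilibrium condition of each origin-destination pair by a weight determined by the degrees of the cost functions, and then needs only Jensen's inequality and the inequality of arithmetic and geometric means. The proof also yields the rate $O(T^{-1/(\beta(\beta+1))})$ for every growth pattern of the demands, where $\beta$ is the largest degree. Finding such a rate was left open by these authors. For cost functions of the same degree, a few further lines improve their rates for pure and mixed equilibria to $O((1+d_{max})/T)$, where $d_{max}$ is the largest individual demand.

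\medskip
\noindent\textbf{Keywords:} atomic congestion games, mixed Nash equilibria, price of anarchy, convergence rates
\end{abstract}

\tableofcontents

\section{Introduction}

The price of anarchy (PoA, \cite{KP}) compares the cost of the worst equilibrium of a game with the cost of a social optimum. In congestion games with polynomial cost functions, its worst-case value grows with the degree. In a \emph{fixed} network under heavy traffic, however, selfish behavior is almost optimal. This was first proved for \emph{non-atomic} games, whose users are infinitesimal \cite{CCS,CCMS,WMCX}.

In an \emph{atomic} game \cite{Rosenthal}, every user sends an unsplittable demand along one path. Equilibria may then have different costs, and users may have to randomize. Wu, M\"ohring, Ren and Xu \cite{WMRX} showed that the PoA still converges to $1$. Their main theorem, \cite[Theorem~3.3]{WMRX}, covers mixed equilibria, polynomials of different degrees, and origin-destination (O/D) pairs whose demands grow at unrelated speeds.\footnote{Numbers of statements in \cite{WMRX} refer to the arXiv version.}

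Its proof is long. It passes to subsequences, splits the game into subgames according to the growth of the demands, and runs a simultaneous induction on seven statements about these subgames. It also needs tailored Chernoff bounds and the non-atomic convergence theorem of \cite{WMCX}. The convergence rate in that theorem has a separate proof, which rests on \cite{CCMS} and \cite{WM}. This raises the question whether there is a direct argument.

\subsection{Our contribution}

We derive all parts of \cite[Theorem~3.3]{WMRX} from one estimate, Lemma~\ref{lem:main}. Its proof takes about a page and treats one game and one equilibrium at a time. It uses no subsequences, limit games, induction or concentration bounds, and no earlier result on the PoA.

The idea is to measure all flows and latencies against the expected total cost $S$ of the equilibrium, instead of against the demands. An arc of degree $j$ carries a flow of $O(S^{1/(j+1)})$ and has a latency of $O(S^{j/(j+1)})$. So a flow belonging to a higher degree, multiplied by a latency belonging to a lower degree, is negligible compared with $S$. Arcs of different degrees can therefore be given different weights in the equilibrium condition, and the right weights show that the equilibrium is almost optimal.

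The conclusion is stronger than that of \cite{WMRX}. Let $\beta$ be the largest degree, $T$ the total demand and $d_{max}$ the largest individual demand. For bounded $d_{max}$, the PoA of mixed equilibria is $1+O(T^{-1/(\beta(\beta+1))})$ without any condition on the demands of the O/D pairs, see Theorem~\ref{thm:general}. This answers a question in \cite[Section~4]{WMRX}. When every O/D pair has a share of $T$ that is bounded away from $0$, we obtain $1+O(T^{-1/(\beta+1)})$ for mixed equilibria. The earlier bound was $1+O(T^{-1/(2\beta)})$, for pure equilibria only.

We also reprove the other two theorems of \cite{WMRX}, which concern polynomials of the same degree. Their error terms $(d_{max}/T)^{1/2}$ for pure and $(d_{max}/T)^{1/6}$ for mixed equilibria both improve to $d_{max}/T$, see Theorems~\ref{thm:same} and~\ref{thm:random}. One explicit constant in \cite[Theorem~3.1]{WMRX} has to be corrected, see Example~\ref{ex:constant}.

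\subsection{Related work}

\subsubsection{Worst-case upper bounds on the price of anarchy}

Roughgarden and Tardos \cite{RT} started the worst-case analysis of non-atomic games. A standard method sums the equilibrium conditions against an optimal flow and bounds the resulting mixed terms arc by arc, see Correa et al.\ \cite{CSS} and the smoothness framework of Roughgarden \cite{Roughgarden}. Our proof follows this pattern. Attaching different multipliers to the equilibrium conditions of different users is familiar from the primal-dual method of Bil\`o \cite{Bilo}. That non-atomic equilibria are optimal for monomials of a common degree goes back to Dafermos and Sparrow \cite{DS}.

\subsubsection{Convergence of the price of anarchy}

Colini-Baldeschi et al.\ \cite{CCS,CCMS} proved the first convergence results for non-atomic games, under conditions on the network or on the demands. We borrow from \cite{CCMS} the classification of a path by its steepest arc and of an O/D pair by its least steep path. Wu et al.\ \cite{WMX,WMCX} removed the conditions on the demands with their asymptotic decomposition, and Wu and M\"ohring \cite{WM} studied the sensitivity of the non-atomic PoA.

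For atomic games with many small users, Feldman et al.\ \cite{FILRS} recovered the non-atomic worst-case bounds by a smoothness argument. Like them, we bound the effect of a single deviating user directly. Cominetti et al.\ \cite{CSSS} showed that mixed equilibria approach non-atomic equilibria when the individual demands vanish and the aggregate demands converge.

The closest work is \cite{WMRX}, and we know of no other proof of its main theorem. For a common degree we keep its comparison of the total cost with the potential of Beckmann et al.\ \cite{BMW}, but apply it to the random flow itself. What we add for different degrees is the choice of the weights and the separation of scales in terms of $S$.

\subsection{Outline of the paper}

Section~\ref{sec:model} fixes the model and states the one property of equilibria that we use. Section~\ref{sec:same} treats a common degree. Section~\ref{sec:general} contains the main theorem and does not depend on Section~\ref{sec:same}. Section~\ref{sec:summary} concludes. The three lemmas are proved in the Appendix.

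\section{Model and Preliminaries}\label{sec:model}

\subsection{Atomic congestion games}

We use the model of \cite{WMRX}. There are finite sets $A$ of \emph{arcs} and $\K$ of \emph{O/D pairs}. Pair $k$ has a non-empty set $\P_k$ of \emph{paths}, which are non-empty subsets of $A$, and $\P$ is the disjoint union of the $\P_k$. Arc $a$ has a polynomial \emph{cost function} $\tau_a$ that is non-decreasing on $[0,\infty)$ and positive on $(0,\infty)$. We denote its degree by $\beta_a$ and its leading coefficient by $\eta_a>0$, and put $\beta:=\max_a\beta_a$.

Pair $k$ has a finite set $\U_k$ of \emph{agents}, and agent $i\in\U_k$ has an unsplittable demand $d_{k,i}>0$. We write
\[
d_k:=\sum_{i\in\U_k}d_{k,i},\qquad T:=\sum_{k\in\K}d_k,\qquad d_{max}:=\max_{k,i}d_{k,i}.
\]
The arcs, paths and cost functions are fixed, while the agents and their demands vary. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on the fixed data and, where they occur, on the constants $\upsilon$ and $\xi$ of Theorem~\ref{thm:general}.

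\subsection{Flows and their cost}

A \emph{flow} is a non-negative vector $h=(h_p)_{p\in\P}$ with $\sum_{p\in\P_k}h_p=d_k$ for all $k$. It is \emph{atomic} if it arises from assigning one path to each agent. We put
\[
h_a:=\sum_{p\ni a}h_p,\qquad \tau_p(h):=\sum_{a\in p}\tau_a(h_a),\qquad
C(h):=\sum_{p\in\P}h_p\,\tau_p(h)=\sum_{a\in A}h_a\,\tau_a(h_a).
\]
Let $C^*$ be the minimum of the \emph{total cost} $C$ over all flows, and let $C^*_{at}\ge C^*$ be its minimum over the atomic flows. Every flow puts at least $T/|\P|$ on some path, so
\begin{equation}\label{eq:opt}
C^*\ \ge\ \frac{T}{|\P|}\,\min_{a\in A}\tau_a\Big(\frac{T}{|\P|}\Big).
\end{equation}

\subsection{Equilibria and the price of anarchy}

In a \emph{mixed profile} $\Pi$, the agents choose their paths independently, and agent $i$ chooses $p$ with probability $\Pi_{i,p}$. This gives a random atomic flow $f$, whose expectation $\E[f]$ is again a flow. Let $f^{i\to q}$ arise from $f$ by moving agent $i$ to path $q$. We call $f$ a \emph{mixed Nash equilibrium (NE) flow} if
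\begin{equation}\label{eq:NE}
\E[\tau_p(f^{i\to p})]\le\E[\tau_q(f^{i\to q})]
\qquad\text{for all } k\in\K,\ i\in\U_k \text{ and } p,q\in\P_k \text{ with }\Pi_{i,p}>0 .
\end{equation}
A deterministic mixed NE flow is an \emph{atomic NE flow}.

The \emph{random PoA} of $f$ is $\rho(f):=C(f)/C^*_{at}$. The \emph{mixed PoA} $\rho_{mix}$ is the maximum of $\E[\rho(f)]$ over all mixed NE flows. The \emph{atomic PoA} $\rho_{at}$ is the maximum over all atomic NE flows, and statements about it assume that one exists. Thus $1\le\rho_{at}\le\rho_{mix}$, and it suffices to bound $\E[C(f)]/C^*$.

For a mixed NE flow $f$, define
\begin{equation}\label{eq:prices}
f_a^+:=\min\{f_a+d_{max},\,T\},\qquad c_a:=\E[\tau_a(f_a^+)],\qquad L_k:=\min_{q\in\P_k}\sum_{a\in q}c_a .
\end{equation}
An agent of pair $k$ can secure an expected latency of at most $L_k$ by deviating. This gives the following lemma, which is all that we need to know about equilibria. Its proof is in Appendix~\ref{app:eq}.

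\begin{lemma}\label{lem:eq}
Every mixed NE flow $f$ satisfies $\E[f_p\,\tau_p(f)]\le\E[f_p]\,L_k$ for all $k\in\K$ and $p\in\P_k$.
\end{lemma}

\section{Convergence results of the PoAs in atomic congestion games}

If $\beta=0$, then all costs are constant, agents use only cheapest paths, and all ratios below equal $1$. So we assume $\beta\ge1$.

\subsection{Convergence results for polynomial cost functions of the same degree}\label{sec:same}

In this subsection, $\tau_a(x)=\sum_{l=0}^{\beta}\eta_{a,l}\,x^{\beta-l}$ with $\eta_{a,0}>0$ and $\eta_{a,l}\ge0$, as in \cite{WMRX}. Put $\eta_{\min}:=\min_a\eta_{a,0}$, $\eta_{\max}:=\max_{a,l}\eta_{a,l}$, and
\[
\delta:=\frac{d_{max}}{T},\qquad \sigma:=\sum_{l=1}^{\beta}\frac1{T^l},\qquad
\kappa:=\beta\,\eta_{\max}(1+\sigma),\qquad B:=\frac{|A|\,|\P|^{\beta+1}}{\eta_{\min}} .
\]
The next two theorems hold for all $T>0$. For $T\ge1$ we have $\sigma=O(1/T)$ and $\kappa=O(1)$.

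\begin{theorem}\label{thm:same}
For cost functions of the same degree $\beta$,
\[
\rho_{at}\le\rho_{mix}\le 1+B\beta\eta_{\max}\,\sigma+B\kappa\,\min\{(\beta+1)\delta,\ 1/\beta\}.
\]
\end{theorem}

\begin{theorem}\label{thm:random}
For cost functions of the same degree $\beta$, every mixed NE flow $f$ and every $t>0$, the inequality $\rho(f)\le1+B\beta\eta_{\max}\,\sigma+t$ holds with probability at least $1-(\beta+1)B\kappa\,\delta/t$.
\end{theorem}

For $T\ge 1$, these give $\rho_{mix}=1+O(1/T+\delta)$ and, with $t=\delta^{1/6}$, a failure probability of $O(\delta^{5/6})$. Both improve on \cite[Theorem~3.2]{WMRX}. (The constants there are built from $\sigma$ and $\kappa$, so they too are uniform only for $T$ bounded away from $0$.) The bound stated in \cite[Theorem~3.1]{WMRX} is
\begin{equation}\label{eq:printed}
\rho_{at}\le 1+\frac{B}{|A|}\,\beta\eta_{\max}\,\sigma+B\kappa\Big(\sqrt{|\P|\,|A|\,\delta}+|\P|\,\delta\Big).
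\end{equation}
The case $|\P|=1$ is trivial. Otherwise, the minimum in Theorem~\ref{thm:same} is at most the geometric mean $\sqrt{(\beta+1)\delta/\beta}\le\sqrt{|\P|\,|A|\,\delta}$. So we obtain \eqref{eq:printed} with $B$ in place of $B/|A|$. A correction is necessary here, since a sum over the arcs is dropped in \cite[Appendix~A.4]{WMRX}. It has no effect on the asymptotic statements of that paper.

\begin{example}\label{ex:constant}\upshape
Pair $1$ has demand $99$ and a single arc with cost $x$. Pair $2$ has demand $1$ and two disjoint paths of $N=8\cdot99^2$ further arcs each. Every arc of the first path costs $x$, and every arc of the second costs $x+1$. All agents have demand $1/(4n)$. Sending all of pair $2$ along the first path is an atomic NE flow of cost $99^2+N$. Moving a quarter of it to the second path gives cost $99^2+7N/8$. Hence $\rho_{at}\ge9/8$ for all $n$, whereas the right-hand side of \eqref{eq:printed} tends to $1.09$ as $n\to\infty$.
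\end{example}

Both theorems rest on Lemma~\ref{lem:same}, which is proved in Appendix~\ref{app:same}.

\begin{lemma}\label{lem:same}
For cost functions of the same degree $\beta$ and every mixed NE flow $f$, there is a random variable $Z\ge0$ with $\E[Z]\le(\beta+1)B\kappa\,\delta$ such that
\[
\frac{C(f)}{C^*}\le\min\big\{1+B\beta\eta_{\max}\,\sigma+Z,\ \ B\kappa/\beta\big\}.
\]
\end{lemma}

Taking expectations gives Theorem~\ref{thm:same}, and Markov's inequality for $Z$ gives Theorem~\ref{thm:random}.

\subsection{Convergence results for polynomial cost functions with arbitrary degrees}\label{sec:general}

The degrees may now differ, and coefficients other than the leading ones may have any sign. Following \cite{CCMS}, we assign degrees to paths and to O/D pairs by
\[
\beta_p:=\max_{a\in p}\beta_a,\qquad \lambda_k:=\min_{p\in\P_k}\beta_p,\qquad \lambda:=\max_{k\in\K}\lambda_k .
\]

\begin{theorem}\label{thm:general}
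Let the cost functions be arbitrary polynomials with largest degree $\beta\ge1$, and let $d_{max}\le\upsilon$ for a constant $\upsilon$. Then the following hold as $T\to\infty$.
\begin{itemize}
\item[a)] $\max_f C(\E[f])/C^*=1+O\big(T^{-\frac1{\beta(\beta+1)}}\big)$, where $f$ ranges over all mixed NE flows.
\item[b)] $\rho_{mix}=1+O\big(T^{-\frac1{\beta(\beta+1)}}\big)$.
\item[c)] If $d_k\ge\xi\,T$ for a constant $\xi>0$ and some pair $k$ with $\lambda_k=\lambda$, then both error terms improve to $O\big(T^{-\frac1{\beta+1}}\big)$. In particular, $\rho_{at}=1+O\big(T^{-\frac1{\beta+1}}\big)$.
\end{itemize}
\end{theorem}

Parts a) and b) of \cite[Theorem~3.3]{WMRX} assert that the quantities in a) and b) tend to $1$. Its part c) assumes $d_k=\Omega(T)$ for all $k$ and concludes $\rho_{at}=1+O(T^{-1/(2\beta)})$. Since $\beta+1\le2\beta$, Theorem~\ref{thm:general} contains all three parts.

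To see where the proof comes from, suppose that the costs are monomials and that $f$ is a non-atomic equilibrium. The inequality of arithmetic and geometric means gives, for every flow $y$,
\[
C(f)-C(y)\le\sum_{a\in A}(\beta_a+1)\,\tau_a(f_a)\,(f_a-y_a).
\]
The equilibrium condition would make the right-hand side non-positive if the weights $\beta_a+1$ belonged to O/D pairs instead of arcs. We give pair $k$ the weight $\lambda_k+1$ and show that the discrepancy is of lower order. The result is Lemma~\ref{lem:main}, which is proved in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:main}
Let $d_{max}\le\upsilon$, and let $f$ be a mixed NE flow with $S:=\E[C(f)]\ge1$. Put $m:=\min\{\lambda+1,\beta\}$ and $\eps:=S^{-\frac1{m(\beta+1)}}$. Then
\[
S\le C^*+O(\eps S)\qquad\text{and}\qquad C(\E[f])\le S+O(\eps S).
\]
\end{lemma}

\noindent\textbf{Proof of Theorem~\ref{thm:general}:}
By \eqref{eq:opt}, $S\ge C^*=\Omega(T)$. So $\eps\to0$, uniformly over all mixed NE flows. Lemma~\ref{lem:main} then shows that $S/C^*$ and $C(\E[f])/C^*$, which are at least $1$, are both $1+O(\eps)$. Since $m\le\beta$, we have $\eps=O(T^{-1/(\beta(\beta+1))})$, which proves a) and b).

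In c), every flow puts at least $\xi T/|\P|$ on some path of pair $k$, and this path contains an arc of degree at least $\lambda$. Hence $S=\Omega(T^{\lambda+1})$. Since $m\le\lambda+1$, this gives $\eps=O(T^{-1/(\beta+1)})$.\hfill$\square$

\medskip
The exponent in a) and b) is close to the best possible.

\begin{example}\label{ex:lower}\upshape
Let $\beta\ge2$, and let all agents have demand $1$. Pair $1$ has $n^{\beta^2}$ agents and a single arc with constant cost $1$. Pair $2$ has $n^\beta+n^{\beta-1}$ agents and two parallel arcs with costs $x^{\beta-1}$ and $x^\beta$. The loads $n^\beta$ and $n^{\beta-1}$ make these two costs equal, and so form an atomic NE flow. Its total cost and $T$ are both $\Theta(n^{\beta^2})$. Moving $\lfloor\theta n^{\beta-1}\rfloor$ agents from the arc of degree $\beta$ to the other one saves
\[
\big(1-(1-\theta)^{\beta+1}-\beta\theta-o(1)\big)\,n^{\beta^2-1},
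\]
which is $\Omega(n^{\beta^2-1})$ for a small fixed $\theta>0$. So $\rho_{at}=1+\Omega(T^{-1/\beta^2})$.
\end{example}

\begin{remark}[Non-atomic games]\upshape
A non-atomic equilibrium uses only cheapest paths, so it satisfies the inequality of Lemma~\ref{lem:eq} with $f_a^+=f_a$. The same proof therefore gives the polynomial case of the convergence theorem of \cite{WMCX}, with the rates of Theorem~\ref{thm:general}.
\end{remark}

\begin{remark}[Real exponents]\label{rem:real}\upshape
It is noted in \cite{WMRX} that the convergence persists for non-negative real exponents. Our proof covers this too. Choose $\gamma\in(0,1]$ such that any two distinct numbers among $0$ and the occurring exponents differ by at least $\gamma$. If $\beta_a>0$, then $\tau_a(z+w)=\eta_az^{\beta_a}+O((1+z)^{\beta_a-\gamma})$ for $z\ge0$ and $0\le w\le\upsilon$. If $\beta_a=0$, there is no remainder. The remainders in Steps III and IV of Appendix~\ref{app:main} thus become $O(X_a^{\beta_a+1-\gamma})$ and $O((\E[X_a])^{\beta_a+1-\gamma})$, which contribute $O(S^{1-\gamma/(\beta+1)})$. Inequality \eqref{eq:gap} holds for all occurring degrees with $\eps:=S^{-\gamma/(\beta+1)^2}$, and nothing else changes. So a) and b) hold with the rate $O(T^{-\gamma/(\beta+1)^2})$.

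The dependence on $\gamma$ cannot be avoided, even in c). For an integer $r\ge2$, take two parallel arcs with costs $x^{1-1/r}$ and $x$, and $n^r+n^{r-1}$ agents of demand $1$. The computation of Example~\ref{ex:lower} gives $\rho_{at}=1+\Omega(T^{-1/r})$.
\end{remark}

\section{Summary}\label{sec:summary}

The convergence of the PoA in atomic congestion games with polynomial costs follows from one weighted sum of the equilibrium conditions. The demands of the O/D pairs need not be compared with each other, because the expected total cost alone bounds the flow and the latency of every arc. This also yields a rate for all growth patterns of the demands. For $\beta\ge2$, the best exponent of such a rate lies between $1/(\beta(\beta+1))$ and $1/\beta^2$. We have not determined its exact value.

\appendix

\section{Detailed Proofs}

\subsection{Proof of Lemma~\ref{lem:eq}}\label{app:eq}

Let $q\in\P_k$ attain the minimum $L_k$. Moving one agent raises each arc flow by at most $d_{max}$ and keeps it at most $T$. So $f_a^{i\to q}\le f_a^+$, and $\E[\tau_q(f^{i\to q})]\le L_k$ for every $i\in\U_k$. By independence, the law of $f$ given that $i$ chooses $p$ is the law of $f^{i\to p}$. With \eqref{eq:NE}, we obtain
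\[
\E[f_p\,\tau_p(f)]=\sum_{i\in\U_k}d_{k,i}\,\Pi_{i,p}\,\E[\tau_p(f^{i\to p})]
\le\sum_{i\in\U_k}d_{k,i}\,\Pi_{i,p}\,L_k=\E[f_p]\,L_k. \tag*{$\square$}
\]

\subsection{Proof of Lemma~\ref{lem:same}}\label{app:same}

By \eqref{eq:opt}, $|A|\,T^{\beta+1}\le B\,C^*$. On $[0,T]$ we have $\tau_a\le\kappa T^\beta/\beta$ and $\tau_a'\le\kappa T^{\beta-1}$. The first of these gives $C(f)\le B\kappa\,C^*/\beta$.

Let $\Phi(h):=\sum_a\int_0^{h_a}\tau_a(x)\,dx$ be the potential of \cite{BMW}. Every flow $h$ satisfies
\begin{equation}\label{eq:potential}
0\le(\beta+1)\Phi(h)-C(h)=\sum_{a\in A}\sum_{l=1}^{\beta}\frac{l\,\eta_{a,l}}{\beta-l+1}\,h_a^{\beta-l+1}\le B\beta\eta_{\max}\,\sigma\,C^*.
\end{equation}
Let $y$ minimize $\Phi$ over all flows, and put $Z:=(\beta+1)(\Phi(f)-\Phi(y))/C^*\ge0$. Applying \eqref{eq:potential} to $f$ and to a flow $h^*$ of cost $C^*$, we get
\[
C(f)\le(\beta+1)\Phi(f)\le Z\,C^*+(\beta+1)\Phi(h^*)\le(Z+1+B\beta\eta_{\max}\,\sigma)\,C^*.
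\]
It remains to bound $\E[Z]$. Summing Lemma~\ref{lem:eq} over all paths gives $\E[C(f)]\le\sum_kd_kL_k\le\sum_ay_ac_a$. Since $\Phi$ is convex,
\begin{align*}
\E[\Phi(f)-\Phi(y)]&\le\sum_{a\in A}\E[\tau_a(f_a)(f_a-y_a)]\le\sum_{a\in A}y_a\,\E[\tau_a(f_a^+)-\tau_a(f_a)]\\
&\le|A|\,T\cdot\kappa T^{\beta-1}d_{max}\le B\kappa\,\delta\,C^*. \tag*{$\square$}
\end{align*}

If negative coefficients are allowed and $T\ge1$, we still have $C^*=\Omega(T^{\beta+1})$, $\tau_a'=O(T^{\beta-1})$ on $[0,T]$, and $|(\beta+1)\Phi-C|=O(T^\beta)$. The same lines then give $C(f)/C^*\le1+O(1/T)+Z$ with $\E[Z]=O(\delta)$, so the asymptotic forms of Theorems~\ref{thm:same} and~\ref{thm:random} remain valid.

\subsection{Proof of Lemma~\ref{lem:main}}\label{app:main}

Let $y$ be a flow with $C(y)=C^*\le S$, and let $f_a^+$, $c_a$ and $L_k$ be as in \eqref{eq:prices}. Put $s_j:=S^{1/(j+1)}$, which is non-increasing in $j$. Since $S\ge1$, the choice of $\eps$ gives $1/s_\beta\le\eps$ and
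\begin{equation}\label{eq:gap}
\frac{s_j}{s_i}=S^{-\frac{j-i}{(i+1)(j+1)}}\le\eps\qquad\text{for all integers } 0\le i<j\le\beta\text{ with } i\le\lambda ,
\end{equation}
because $i+1\le m$ and $j+1\le\beta+1$.

\medskip
\noindent\textbf{Step I: The sizes of flows and latencies.}
Put $X_a:=1+f_a+y_a$. As $\eta_a>0$, we have $z^{\beta_a+1}=O(1+z\,\tau_a(z))$ for $z\ge0$. Each of $1$, $\E[f_a\tau_a(f_a)]$ and $y_a\tau_a(y_a)$ is at most $S$, so $\E[X_a^{\beta_a+1}]=O(S)$. Jensen's inequality yields
\begin{equation}\label{eq:moments}
\E[X_a]=O(s_{\beta_a})\qquad\text{and}\qquad \E[X_a^{\beta_a}]=O(S/s_{\beta_a})=O(\eps S).
\end{equation}
The flow on a path is at most the flow on its arc of largest degree. Moreover, $\tau_a(f_a^+)=O(X_a^{\beta_a})$, and pair $k$ has a path whose arcs all have degree at most $\lambda_k$. Hence
\[
\E[f_p]+y_p=O(s_{\beta_p}),\qquad c_a=O(S/s_{\beta_a}),\qquad L_k=O(S/s_{\lambda_k}).
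\]
Now let $p\in\P_k$, so that $\beta_p\ge\lambda_k$. We multiply these bounds and use \eqref{eq:gap} with $j=\beta_p$, and with $i=\lambda_k$ and $i=\beta_a$, respectively. This gives
\begin{align}
\E[f_p]\,L_k&=O(\eps S)\qquad\text{if }\beta_p>\lambda_k,\label{eq:high}\\
y_p\,c_a&=O(\eps S)\qquad\text{if }\beta_a<\lambda_k.\label{eq:low}
\end{align}

\medskip
\noindent\textbf{Step II: The weighted equilibrium inequality.}
We use $\sum_{p\in\P_k}\E[f_p]=d_k=\sum_{p\in\P_k}y_p$ and obtain
\begin{align*}
\sum_{a\in A}(\beta_a+1)\,\E[f_a\tau_a(f_a)]
&\le\sum_{k\in\K}\sum_{p\in\P_k}(\beta_p+1)\,\E[f_p\,\tau_p(f)] &&\text{as $\beta_a\le\beta_p$ for $a\in p$}\\
&\le\sum_{k\in\K}\sum_{p\in\P_k}(\beta_p+1)\,\E[f_p]\,L_k &&\text{by Lemma~\ref{lem:eq}}\\
&\le\sum_{k\in\K}(\lambda_k+1)\,d_k\,L_k+O(\eps S) &&\text{by \eqref{eq:high}}\\
&\le\sum_{k\in\K}\sum_{p\in\P_k}\sum_{a\in p}(\lambda_k+1)\,y_p\,c_a+O(\eps S) &&\text{as $L_k\le\textstyle\sum_{a\in p}c_a$}\\
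&\le\sum_{a\in A}(\beta_a+1)\,y_a\,c_a+O(\eps S) &&\text{by \eqref{eq:low}.}
\end{align*}

\medskip
\noindent\textbf{Step III: The comparison with the optimum.}
The polynomial
\[
(\beta_a+1)\,v\,\tau_a(z+\upsilon)-\beta_a\,z\,\tau_a(z)-v\,\tau_a(v)
\]
in $(z,v)$ has degree at most $\beta_a+1$. Its homogeneous part of that degree is
\[
\eta_a\big((\beta_a+1)\,v\,z^{\beta_a}-\beta_a\,z^{\beta_a+1}-v^{\beta_a+1}\big),
\]
which is non-positive for $z,v\ge0$ by the inequality of arithmetic and geometric means. Taking $z=f_a$ and $v=y_a$, and using $f_a^+\le f_a+\upsilon$, we get
\[
(\beta_a+1)\,y_a\,\tau_a(f_a^+)\le\beta_a\,f_a\tau_a(f_a)+y_a\tau_a(y_a)+O(X_a^{\beta_a}).
\]
We take expectations, sum over the arcs, and combine the result with \eqref{eq:moments} and Step~II:
\[
\sum_{a\in A}(\beta_a+1)\,\E[f_a\tau_a(f_a)]\le\sum_{a\in A}\beta_a\,\E[f_a\tau_a(f_a)]+C^*+O(\eps S).
\]
Subtracting the sum on the right leaves $S\le C^*+O(\eps S)$.

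\medskip
\noindent\textbf{Step IV: The expected flow.}
We have $z\,\tau_a(z)=\eta_az^{\beta_a+1}+O((1+z)^{\beta_a})$ for $z\ge0$, and $(\E[f_a])^{\beta_a+1}\le\E[f_a^{\beta_a+1}]$ by Jensen's inequality. Therefore
\[
\E[f_a]\,\tau_a(\E[f_a])\le\E[f_a\tau_a(f_a)]+O\big((\E[X_a])^{\beta_a}+\E[X_a^{\beta_a}]\big).
\]
By \eqref{eq:moments}, the remainder is $O(S/s_{\beta_a})=O(\eps S)$. Summing over the arcs gives $C(\E[f])\le S+O(\eps S)$.\hfill$\square$

\end{document}
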